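\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pish}{\pi^\#}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\tTsM}{T^*M_{(\pi,\phi)}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Integration of continuous twisted Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Xu identified integrable smooth twisted Poisson structures with source-simply connected twisted symplectic groupoids. This note extends their bijection to topological groupoids, whose symplectic structure is understood as in $C^0$ symplectic topology. The extension covers all integrable twisted Poisson tensors of class $C^1$. A tensor of class $C^r$ has a groupoid of class $C^{r-1}$. This is optimal, and a Lipschitz tensor may have no groupoid even locally.
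\end{abstract}

\maketitle

\section{Introduction}

The Lie algebroid of a twisted Poisson manifold is built from first derivatives of the Poisson tensor, but the known ways of integrating it use more derivatives. In this paper we carry out the integration without them, and we determine how regular the resulting groupoid is.

Let $M$ be a smooth $n$-manifold with a bivector field $\pi$ and a closed $3$-form $\phi$. Put $\pish\xi=\pi(\xi,\bullet)$ and, in local coordinates,
\[
\pi^i=\pish\dd x^i,\qquad c^{ij}_k=\partial_k\pi^{ij}+\phi(\pi^i,\pi^j,\partial_k).
\]
Following \v Severa and Weinstein \cite{SW}, one calls $(\pi,\phi)$ a \textsf{twisted Poisson structure} when
\begin{equation}\label{jacobi}
[\pi^i,\pi^j]=c^{ij}_k\,\pi^k .
\end{equation}
The $c^{ij}_k$ are then the structure functions of a Lie algebroid $\tTsM$. Cattaneo and Xu \cite{CX} proved that smooth twisted Poisson structures with integrable Lie algebroid correspond bijectively to source-simply connected Lie groupoids $(G\toto M,\alpha,\beta)$ with a non-degenerate multiplicative $2$-form $\omega$ such that
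\begin{equation}\label{rel}
\dd\omega=\alpha^*\phi-\beta^*\phi .
\end{equation}
Their theorem has been extended to twisted Dirac structures \cite{BCWZ} and to general multiplicative forms \cite{AC,BC}. There are related results for stacks \cite{TZ}, graded manifolds \cite{SS} and shifted coisotropic structures \cite{AM}. All of these concern smooth data.

Equation \eqref{jacobi} makes sense when $\pi$ is $C^1$ and $\phi$ is continuous. The construction of \cite{CaFe,CF,CX} then breaks down: it obtains $G$ as the leaf space of a distribution which is now merely continuous. We shall see that $G$ need not have any $C^1$ groupoid structure. We therefore use \textsf{topological twisted symplectic groupoids}. In each chart of such a groupoid $\alpha$ and $\beta$ are $C^1$ and $\omega$ is continuous, but the multiplication and the changes of chart are only continuous. Their infinitesimal counterparts are the \textsf{continuous twisted Poisson structures}. For these, \eqref{jacobi} is replaced by the existence of local $C^1$ realizations in which paths lift uniquely.

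\begin{Thm*}\leavevmode
\begin{enumerate}
\item Integrable continuous twisted Poisson structures on $M$ correspond bijectively to isomorphism classes of source-simply connected topological twisted symplectic groupoids over $M$.
\item Let $\pi$ be $C^1$, and let $\phi$ be continuous and closed. Then $(\pi,\phi)$ is a continuous twisted Poisson structure if and only if \eqref{jacobi} holds.
\item Suppose in \textup{(1)} that $\pi$ is $C^r$ and $\phi$ is $C^{r-1}$, where $2\le r\le\infty$. Then the groupoid is isomorphic to a Lie groupoid of class $C^{r-1}$, with charts in which $\alpha,\beta$ are $C^r$ and $\omega$ is $C^{r-1}$. For $r=\infty$ this is the bijection of \cite{CX}.
\item These statements are sharp. There is a Lipschitz $\pi$ that satisfies \eqref{jacobi} almost everywhere, with $\phi=0$, and has no realization at some point. For each finite $r\ge1$ there is an integrable $C^r$ Poisson tensor whose groupoid is not isomorphic, as a topological groupoid over $M$, to a Lie groupoid of class $C^r$.
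\end{enumerate}
\end{Thm*}

As in \cite{CX}, integrability asks for a groupoid with the right infinitesimal data, and not for a $2$-form on it (Definition~\ref{def-int}). For $\pi$ of class $C^1$ it is the integrability of the continuous Lie algebroid $\tTsM$ (Proposition~\ref{pro-MC}), and it is automatic if $\pi$ is non-degenerate on a dense set (Corollary~\ref{cor-dense}).

Sect.~\ref{sec-gpd} contains the definitions and the passage from a groupoid to its base. In Sect.~\ref{sec-red} we prove a Frobenius theorem for the kernel of a continuous closed $2$-form, in which the energy--capacity inequality replaces the missing derivatives. Sect.~\ref{sec-int} constructs the groupoid and gives a criterion for integrability. The Theorem is proved in Sect.~\ref{sec-proof}.

Several ideas are borrowed from the smooth theory. Our dual pairs are $C^1$ versions of the weak dual pairs of \cite{FM}. We compose them like the bi-submersions of \cite{AS}, and we present the groupoid by words as in \cite{FMi}. The integrability criterion is modeled on \cite{CF}, and the explicit realization is that of \cite{W}, twisted as in \cite{CX,CMS}. Lemma~\ref{lem-frob} is in the spirit of the work of Cardin and Viterbo on $C^0$-commuting Hamiltonians \cite{CV}. Homeomorphisms of smooth Poisson manifolds are studied in \cite{CG}, but we know of no earlier integration theorem for $C^1$ or continuous tensors. We do not obtain a description by differential equations of the continuous structures that are not $C^1$.

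\section{Topological twisted symplectic groupoids}\label{sec-gpd}

Differentials of continuous forms are taken in the sense of distributions. If a continuous form has a continuous differential, its mollifications converge locally uniformly together with their differentials. Hence the Leibniz rule, pull-back by $C^1$ maps, Stokes' theorem and the homotopy formula apply to such forms. Throughout, $\phi$ is continuous and closed. A \emph{primitive} is a local continuous $2$-form $B$ with $\dd B=\phi$. There is a primitive with any prescribed value at a given point.

We shall use Moser's argument in the following form.

\smallskip
\noindent(M) \emph{Let $\omega$ be continuous and non-degenerate on a closed ball. If two smooth closed forms $\omega',\omega''$ are uniformly close to $\omega$, then on a given smaller ball there is an embedding $\psi$, uniformly close to the identity, with $\psi^*\omega''=\omega'$.}
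\smallskip

Indeed, the homotopy formula gives a uniformly small primitive of $\omega''-\omega'$, so Moser's vector field is uniformly small.

\begin{Def}
Let $\omega_0,\omega_1$ be continuous, closed, non-degenerate $2$-forms on open subsets of $\R^{2n}$. A local homeomorphism $h$ between these sets is \textsf{symplectic at $p$} if, near $p$, it is a uniform limit of smooth embeddings $h_j$ with $h_j^*\omega_{1,j}=\omega_{0,j}$, where the $\omega_{i,j}$ are smooth closed forms converging uniformly to $\omega_i$.
\end{Def}

By (M), this is the usual notion when the $\omega_i$ are smooth, and it is stable under composition. By degree theory the images of the $h_j$ eventually contain a fixed neighborhood of $h(p)$. So $h^{-1}$ is symplectic too, and $h$ carries the measure $|\omega_0^n|$ to $|\omega_1^n|$ near $p$. A $C^1$ diffeomorphism with $h^*\omega_1=\omega_0$ is symplectic, as one sees by mollifying $h$ and $\omega_1$. The notion thus makes sense on $C^1$ manifolds.

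Consider a $C^1$ manifold with $C^1$ maps $\alpha,\beta$ to $M$ and a continuous $2$-form $\omega$ satisfying \eqref{rel}. For primitives $B,B'$, the form
\[
\omega^{B,B'}=\omega-\alpha^*B+\beta^*B'
\]
is closed. A local homeomorphism between two such manifolds of dimension $2n$ is \textsf{twisted symplectic at $p$} if it commutes with $\alpha,\beta$ and is symplectic at $p$ for the forms $\omega^{B,B'}$, whenever $B,B'$ are primitives near $\alpha(p),\beta(p)$ that make both forms non-degenerate.

For a $2$-form of constant rank, a \emph{characteristic curve} is a $C^1$ curve tangent to the kernel. A \emph{transversal} is a $C^1$ submanifold whose tangent spaces are complementary to the kernel.

Our groupoids are second countable topological manifolds of dimension $2n$, possibly non-Hausdorff. The product $gh$ is defined when $\beta(g)=\alpha(h)$, and $\epsilon$ is the unit map. The $\beta$-fibers are Hausdorff: if $g_j$ tends to both $g$ and $g'$ within a fiber, then the constant sequence $g_j^{-1}g_j$ tends to $g^{-1}g'$.

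\begin{Def}\label{def-gpd}
A \textsf{topological twisted symplectic groupoid} is a topological groupoid $G\toto M$ with a continuous closed $3$-form $\phi$ on $M$, an atlas, and a continuous non-degenerate $2$-form $\omega$ in each chart, subject to the following conditions.
\begin{enumerate}
\item In each chart, $\alpha,\beta$ are $C^1$ submersions and \eqref{rel} holds. The changes of chart are twisted symplectic.
\item Each unit lies in a chart in which $\epsilon$ is $C^1$ and $\epsilon^*\omega=0$.
\item For any charts $C_1,C_2$, the form $\omega_1+\omega_2$ on $C_1\times_MC_2$ has rank $2n$. The multiplication is constant on its characteristic curves and restricts to a twisted symplectic local homeomorphism on each transversal.
\end{enumerate}
An \textsf{isomorphism} of two such groupoids with the same $\phi$ is a twisted symplectic isomorphism of topological groupoids over $\id_M$.
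\end{Def}

Condition (3) says that $G$ is the reduction of the space of composable pairs. It holds for every smooth non-degenerate multiplicative form.

\begin{Def}\label{def-pair}
Let $\pi$ be a continuous bivector field. A \textsf{dual pair} for $(\pi,\phi)$ is a $C^1$ manifold $W$ with $C^1$ submersions $\alpha,\beta\colon W\to M$ and a continuous $2$-form $\Omega$ of rank $2n$ satisfying \eqref{rel}, with the following property. For all $w\in W$, $\xi\in T^*_{\alpha(w)}M$ and $\eta\in T^*_{\beta(w)}M$ there are $X_\xi,Y_\eta\in T_wW$ with
\begin{equation}\label{XY}
\begin{aligned}
\Omega(\bullet,X_\xi)&=\alpha^*\xi,&\alpha_*X_\xi&=\pish\xi,&\beta_*X_\xi&=0,\\
\Omega(\bullet,Y_\eta)&=-\beta^*\eta,&\beta_*Y_\eta&=\pish\eta,&\alpha_*Y_\eta&=0.
\end{aligned}
\end{equation}
The dual pair is \textsf{minimal} if $\dim W=2n$.
\end{Def}

By \eqref{XY}, the kernel $K$ of $\Omega$ lies in $\ker\alpha_*\cap\ker\beta_*$, and the $X_\xi$ span $\ker\beta_*/K$. Hence
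\[
\Omega(\bullet,v)=\alpha^*\Theta(v),\qquad v\in\ker\beta_*,
\]
defines a continuous surjection $\Theta\colon\ker\beta_*\to\alpha^*T^*M$ with kernel $K$.

From now on, ``fiber'' means $\beta$-fiber. A $C^1$ path $w(t)$ in a fiber is called a \emph{lift} of the path $\Theta(\dot w(t))$ in $T^*M$. A minimal dual pair has \emph{unique lifts} if two lifts of the same path that agree at one time agree at all nearby times.

\begin{Def}
A \textsf{realization} at $x\in M$ is a minimal dual pair with a $C^1$ map $\epsilon$, defined near $x$, such that $\alpha\epsilon=\beta\epsilon=\id$ and $\epsilon^*\Omega=0$. We call $(\pi,\phi)$ a \textsf{continuous twisted Poisson structure} if every point has a realization with unique lifts.
\end{Def}

This class is invariant under $C^1$ diffeomorphisms. It also contains the inverse of every continuous non-degenerate $2$-form $\sigma$ with $\dd\sigma=\phi$, which is realized by $M\times M$.

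\begin{Thm}\label{thm-base}
A topological twisted symplectic groupoid induces a unique $\pi$ for which its charts are dual pairs, and $(\pi,\phi)$ is a continuous twisted Poisson structure. Isomorphic groupoids induce the same $\pi$. If $h,h'$ are lifts of the same path, in any two charts, then $h(t)^{-1}h'(t)$ is constant.
\end{Thm}

\begin{proof}
Define $X_\xi,Y_\xi$ in each chart by the first column of \eqref{XY}. At a composable pair $(g,h)$, the orthogonal of $T(C_1\times_MC_2)$ in $TC_1\oplus TC_2$ is the $n$-dimensional space of vectors $(Y_\xi,X_\xi)$. By the rank condition this space is the kernel of $\omega_1+\omega_2$. In particular it is tangent to $C_1\times_MC_2$, so
\[
\beta_*Y_\xi(g)=\alpha_*X_\xi(h).
\]
The common value depends only on $\xi$; call it $\pish\xi$. The tensor $\pi(\xi,\eta)=\omega(X_\xi,X_\eta)$ is continuous and skew. By Peano's theorem, $(Y_\xi,X_\xi)$ is the velocity of a characteristic curve. Along it $gh$ is constant, and hence so are $\alpha(g)$ and $\beta(h)$. This proves \eqref{XY}.

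Let $h,h'$ be lifts of a path $a$ with base path $\gamma$. Apply Peano's theorem to the vector field $\partial_t+Y_{a(t)}$ on the $C^1$ manifold $\{(t,g):\beta(g)=\gamma(t)\}$, with $g$ in a chart. Near any given time we obtain $g(t)$ such that $(g,h)$ and $(g,h')$ are both characteristic. So $gh$, $gh'$ and $h^{-1}h'$ are locally constant. In particular the charts in Definition~\ref{def-gpd}(2) are realizations with unique lifts.

Finally, let $B,B'$ be primitives vanishing at $\alpha(g),\beta(g)$, and let $b$ be a small $2$-form with constant coefficients. An isomorphism preserves the measures defined by $\omega^{B+b,B'}$ and by $\omega^{B,B'}$. It therefore preserves their ratio at $g$, which is $(\omega-\alpha^*b)^n/\omega^n$. The part of this ratio that is linear in $b$ determines $\pi$ at $\alpha(g)$.
\end{proof}

\section{Reduction of continuous $2$-forms}\label{sec-red}

We need one deep result, which follows from the energy--capacity inequality of Lalonde and McDuff \cite{LM}.

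\smallskip
\noindent(E) \emph{For each non-empty open subset $N$ of a smooth symplectic manifold there is $e>0$ such that no compactly supported Hamiltonian $(H_s)_{0\le s\le1}$ with $\sup|H|<e$ has a time-one map that displaces $N$ from itself.}

\begin{Lem}\label{lem-frob}
Let $\Omega$ be a continuous closed $2$-form of rank $2n$ near the origin of $\R^{2n}\times\R^l=\{(p,q)\}$, non-degenerate on the slices $q=\mathrm{const}$. Suppose that each characteristic curve is determined by its projection $q(t)$ and its value at one time. Then there is a continuous map $h(p,q)$, defined near the origin, with $h(p,0)=p$ and the following properties:
\begin{enumerate}
\item each graph $q\mapsto(h(p,q),q)$ is a $C^1$ integral manifold of $\ker\Omega$;
\item each $h(\bullet,q)$ is a symplectic homeomorphism between open subsets of the slices over $0$ and $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
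Let $\Omega_j\to\Omega$ be mollifications, and let $K_j$ be the $\Omega_j$-orthogonal of the slices. Then $K_j$ is a smooth connection over $\R^l$, and $K_j\to\ker\Omega$ uniformly. Fix a small ball $D\subset\R^{2n}$ about $0$. We consider only paths near $0\in\R^l$ that are so short that horizontal lifts starting in $\frac12D$ stay in $\frac34D$.

If $Z$ is the $K_j$-horizontal lift of a vector field, then $L_Z\Omega_j=\dd\iota_Z\Omega_j$ vanishes on the slices. So parallel transport for $K_j$ is symplectic. By the Arzel\`a--Ascoli theorem and the uniqueness hypothesis, it converges uniformly to transport along $\ker\Omega$. The latter is inverted by reversing the path, so it is a symplectic homeomorphism.

We claim that transport $g$ around a short smooth loop $\ell\colon[0,1]\to\R^l$ based at $0$ is the identity on $\frac14D$. We first repeat the curvature computation for symplectic fibrations \cite{GLS}. Let $t\mapsto\Phi_j(p,s,t)$ be the $K_j$-horizontal lift of $s\ell(t)$ starting at $(p,0)$. Horizontal vectors are $\Omega_j$-orthogonal to the slices, so
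\[
\iota_{\partial_t}\Phi_j^*\Omega_j=\kappa_j\,\dd s,
\]
where $\kappa_j$ is the value of $\Omega_j$ on the horizontal lifts of $s\dot\ell(t)$ and $\ell(t)$. Since $K_j\to\ker\Omega$, we have $\kappa_j\to0$ uniformly. Put $f_j=\int_0^t\kappa_j\,\dd t$, and let $\omega_j$ be the restriction of $\Omega_j$ to the slice over $0$. Then
\[
\Phi_j^*\Omega_j=\omega_j+\dd f_j\wedge\dd s,
\]
because both sides are closed, have the same contraction with $\partial_t$, and have the same restriction to $t=0$. At $t=1$ this says that the isotopy $g_{j,s}=\Phi_j(\bullet,s,1)$ is generated, up to sign, by the Hamiltonian $f_j(\bullet,s,1)\circ g_{j,s}^{-1}$.

Suppose that $g(p)\ne p$. Then $g_{j,1}$ displaces a fixed small ball $N$ about $p$ for all large $j$. Multiply $f_j$ by a fixed cut-off function, equal to $1$ near $\overline N$ and supported in $\frac12D$. This shows that $N$ is displaced in $(\frac34D,\omega_j)$ by compactly supported Hamiltonians that tend uniformly to zero. For a fixed large $i$ and all $j\ge i$, (M) gives symplectic embeddings $(\frac34D,\omega_j)\to(D,\omega_i)$ so close to the identity that the images of $N$ all contain one smaller ball. This ball contradicts (E) in $(D,\omega_i)$, and the claim follows.

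Define $h(\bullet,q)$ as transport along the segment from $0$ to $q$. By the claim, applied to triangles, $h(p,q')$ is obtained from $h(p,q)$ by transport along the segment from $q$ to $q'$. So the partial derivatives of $h$ in $q$ exist and are the continuous slopes of $\ker\Omega$. This proves (1).
\end{proof}

From now on $(\pi,\phi)$ is a continuous twisted Poisson structure, unless stated otherwise. We record three facts of linear algebra about dual pairs.

(a) Exchanging $\alpha$ with $\beta$ and changing the sign of $\Omega$ gives a dual pair $\overline W$. Pulling back by a $C^1$ map transverse to $K$ also gives a dual pair. In particular, transversals are minimal dual pairs.

(b) The manifold $W_1\times_MW_2=\{\beta_1=\alpha_2\}$ is a dual pair, with maps $\alpha_1,\beta_2$ and form $\Omega_1+\Omega_2$. Indeed, modulo $K_1\oplus K_2$ its tangent space is coisotropic, with kernel $\{(Y_\xi,X_\xi)\}$, and the vectors $(X_\xi,0)$ and $(0,Y_\eta)$ satisfy \eqref{XY}. If $W_1$ is minimal, the kernel projects isomorphically onto $\ker\beta_*\subset TW_2$.

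(c) A vector $v$ lies in $\ker\Omega^{B,B'}$ exactly when $v\equiv X_\xi+Y_\eta$ modulo $K$, where $\xi=B(\bullet,\alpha_*v)$ and $\eta=B'(\bullet,\beta_*v)$. Thus $\ker\Omega^{B,B'}=K$ at $w$ if and only if $u\mapsto u-\pish B(\bullet,u)$ is invertible at $\alpha(w)$, and the same holds for $B'$ at $\beta(w)$. This condition does not involve $W$. Hence twisted symplectic maps between minimal dual pairs are stable under composition.

A \emph{morphism} between open subsets of fibers of dual pairs is a $C^1$ map preserving $\alpha$ and $\Theta$.

\begin{Pro}\label{pro-red}
Let $W$ be a dual pair and $C$ a minimal one.
\begin{enumerate}
\item $C$ has unique lifts. If $w\in W$, $c\in C$ and $\alpha(w)=\alpha(c)$, there is a unique germ of morphism sending $w$ to $c$.
\item $K$ is tangent to a topological foliation of $W$ with $C^1$ leaves. In any $C^1$ coordinates $(p,q)$ whose slices are transversals, its plaques are graphs as in Lemma~\ref{lem-frob}. Characteristic curves stay in leaves.
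\item The holonomy between any two transversals is twisted symplectic.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Suppose first that $C$ has unique lifts. Take coordinates $(\beta,q)$ on $W$. The kernel on $\overline C\times_MW$ consists of the pairs of vectors that are tangent to the fibers and have equal $\Theta$. So we can complete $q$ to coordinates $(p,q)$ on $\overline C\times_MW$ whose slices are transversals.

The $W$-component of a characteristic curve is determined by $q(t)$ and one value. Its $C$-component is then a lift of a given path. Hence Lemma~\ref{lem-frob} applies to $\Omega^{B,B'}$, for primitives that vanish at the points concerned. The integral manifold through $(c,w)$ is the graph of a morphism. Morphisms send lifts to lifts, so this germ is unique.

A morphism between fibers of minimal dual pairs is a local diffeomorphism. Thus the fibers of any minimal dual pair are locally isomorphic to those of realizations with unique lifts, and the supposition on $C$ always holds.

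(2) On each fiber of $W$, the distribution $K=\ker\Theta$ is locally the kernel of a $C^1$ submersion, namely a morphism as in (1). Characteristic curves lie in fibers, and therefore in level sets of these submersions. This gives the uniqueness hypothesis of Lemma~\ref{lem-frob} in any coordinates.

(3) Fix $B,B'$ as in (c); the condition there is constant along a leaf. Lemma~\ref{lem-frob}(2) handles the holonomy between slices of one coordinate system. It remains to compare two transversals through the same point. Choose coordinates with $K=\{\dd p=0\}$ at that point, and write the transversals as $q=\tau_0(p)$ and $q=\tau_1(p)$. Pull $W$ back by
\[
(p,s)\mapsto\bigl(p,(1-s)\tau_0(p)+s\tau_1(p)\bigr).
\]
In the resulting dual pair, the map in question is the holonomy between the slices $s=0$ and $s=1$, which has been treated already.
\end{proof}

\section{Integration of $(\pi,\phi)$}\label{sec-int}

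\begin{Def}\label{def-int}
An \textsf{integration} of $(\pi,\phi)$ is a topological groupoid $G\toto M$ with charts of the form $(\beta,y)$, in which $\alpha$ and the changes of chart are $C^1$ in $y$, together with a coframe $\Theta\colon\ker\beta_*\to\alpha^*T^*M$ on the fibers that is continuous in each chart. We require that right translations be morphisms, and that the fibers be locally isomorphic to fibers of realizations. The structure is \textsf{integrable} if it has an integration.
\end{Def}

\begin{Lem}\label{lem-isint}
A topological twisted symplectic groupoid is an integration of the structure that it induces.
\end{Lem}

\begin{proof}
Choose charts at $h$ and at $hk$. Proposition~\ref{pro-red} gives a morphism between their fibers that sends $h$ to $hk$. It sends lifts to lifts, so by Theorem~\ref{thm-base} it is right translation by $k$. When $k$ is a unit, this shows that the changes of chart are $C^1$ on fibers and preserve $\Theta$.
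\end{proof}

We now construct a groupoid from realizations. Choose countably many of the form $O\times D$, where the open sets $O$ cover $M$, $D\subset\R^n$ is a ball, $\beta$ is the projection and $\epsilon$ is the zero section. Let $U$ be their disjoint union. For $u=(x,y)\in U$ we write $tu=(x,ty)$. We abbreviate $\epsilon(x)$ to $\epsilon$ when $x$ is clear.

The points of the dual pairs $U^{(N)}=U\times_M\dots\times_MU$, $N\ge1$, are called \emph{words}. Two words are equivalent if they are related by finitely many moves of two kinds: moving within a leaf, and inserting or deleting a letter of the zero section. Let $\Sigma$ be the set of classes. Concatenation is compatible with the moves. It makes $\Sigma$ a category over $M$ with units $[\epsilon(x)]$.

Inserting a zero letter is a $C^1$ map that preserves $\alpha,\beta,\Omega$. Together with Proposition~\ref{pro-red}(3), this gives the following property.

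\smallskip
\noindent(H) \emph{Transversals through equivalent words $w,w'$ are related by a twisted symplectic local homeomorphism that sends $w$ to $w'$ and preserves classes.}
\smallskip

We also need a local \emph{division}. Let $W$ be a dual pair, let $w_0\in W$, and choose a component of $U$ over $\alpha(w_0)$. By (b), the plaques of $U\times_MW$ near $(\epsilon,w_0)$ are graphs over the fiber coordinates of $W$. So, for $w',w''$ near $w_0$ and in the same fiber, the plaque through $(\epsilon,w'')$ contains exactly one point of the form $(u,w')$. We write $u=w''/w'$. This letter depends continuously on $(w',w'')$, and $w'/w'=\epsilon$. If $W$ consists of words, then
\begin{equation}\label{div}
[w'']=[w''/w']\,[w'].
\end{equation}
Apply \eqref{div} to a fine subdivision of the path $tu$. It shows that every letter, and hence every word, has a left inverse. So $\Sigma$ is a groupoid.

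Consider the condition
\begin{equation}\label{crit}
\text{the zero section is open in }\{u\in U:[u]\text{ is a unit}\}.
\end{equation}

\begin{Pro}\label{pro-sigma}
If \eqref{crit} holds, then $\Sigma$ is a source-simply connected topological twisted symplectic groupoid inducing $(\pi,\phi)$.
\end{Pro}

\begin{proof}
Let $T$ be a transversal in some $U^{(N)}$, and let $w',w''\in T$ be equivalent and close to a given point of $T$. By \eqref{div}, the class of $w''/w'$ is a unit, so $w''/w'=\epsilon$ by \eqref{crit}. The transversal $\epsilon\times_MT$ meets each plaque of $U\times_MT$ only once, so $w'=w''$. Thus small transversals inject into $\Sigma$, and we take them as charts. By (H), they define a topology and the changes of chart are twisted symplectic. The components of $U$ provide the charts of Definition~\ref{def-gpd}(2).

Locally, $U^{(N)}\to\Sigma$ is the projection along plaques onto a transversal. For charts $T_1,T_2$, the multiplication is the restriction of such a map to $T_1\times_MT_2$. It is therefore continuous and constant on characteristic curves. Small transversals in $T_1\times_MT_2$ are themselves charts, which gives Definition~\ref{def-gpd}(3).

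To see that inversion is continuous at $[w_0]$, choose a word $v_0$ with $[v_0]=[w_0]^{-1}$ and a local section $\sigma$ of $\beta$ through $v_0$. By (H), for $w$ near $w_0$ we have $[\sigma(\alpha w)][w]=[u(w)]$, where the letter $u(w)$ is continuous in $w$ and $u(w_0)=\epsilon$. Hence
\begin{equation}\label{inv}
[w]^{-1}=[\epsilon/u(w)]\,[\sigma(\alpha w)].
\end{equation}

Finally, let $w=(u_N,\dots,u_1)$. Concatenating the paths $t\mapsto[tu_k,u_{k-1},\dots,u_1]$ for $k=1,\dots,N$ gives a path in a fiber of $\Sigma$ from the unit to $[w]$. It depends continuously on $w$. Its homotopy class is unchanged by both kinds of move. So each fiber is connected, and its universal covering has a continuous section.
\end{proof}

Let $G$ be an integration and $W$ a dual pair. A \emph{development} is a continuous map $W\to G$ that commutes with $\alpha,\beta$ and is a morphism on each fiber. Since $K=\ker\Theta$, a development is constant on leaves. If $W$ is minimal, the derivative of a development along the fibers is $\Theta_G^{-1}\Theta_W$. This is continuous and invertible, so the development is a local homeomorphism.

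\begin{Lem}\label{lem-dev}
There is a development $F\colon U\to G$ sending the zero section to the units. If $F_W\colon W\to G$ is any development, then so is
\[
U\times_MW\to G,\qquad (u,w)\mapsto F(u)F_W(w).
\]
\end{Lem}

\begin{proof}
By Proposition~\ref{pro-red}(1), the path $a_u(t)=\Theta(\frac{\dd}{\dd t}tu)$ has a lift in $G$ near each time. After right translations these local lifts fit together. We obtain a unique lift on $[0,1]$ starting at the unit, and we let $F(u)$ be its endpoint.

In the charts of $G$, lifts solve differential equations with continuous coefficients. If $u_j\to u$, the lifts of $a_{u_j}$ therefore converge to the lift of $a_u$, chart by chart, by the Arzel\`a--Ascoli theorem and uniqueness. So $F$ is continuous.

By right invariance, $F(tu)F_W(w)$ is the lift of $a_u$ starting at $F_W(w)$. The path $(tu,w)$ in $U\times_MW$ is a lift of $a_u$ as well. Cover it by finitely many domains of morphisms $f_0,\dots,f_m$ that carry it to the lift in $G$, with $f_0$ defined at $t=0$. By uniqueness of germs, consecutive $f_i$ agree near a common point of the path, and $f_0$ agrees with $F_W$ on $\epsilon\times_MW$ near $w$. For $(u',w')$ near $(u,w)$ in the same fiber, the $f_i$ thus carry $(tu',w')$ to the lift of $a_{u'}$ starting at $F_W(w')$. Hence $F(u')F_W(w')=f_m(u',w')$, which is a morphism. The same argument without $W$ applies to $F$.
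\end{proof}

\begin{Pro}\label{pro-lie}
$(\pi,\phi)$ is integrable if and only if \eqref{crit} holds. If $G$ is a source-simply connected integration, then $F$ induces an isomorphism of topological groupoids $\Sigma\to G$.
\end{Pro}

\begin{proof}
Sufficiency of \eqref{crit} follows from Proposition~\ref{pro-sigma} and Lemma~\ref{lem-isint}.

Let $G$ be an integration. By Lemma~\ref{lem-dev}, the map $(u_N,\dots,u_1)\mapsto F(u_N)\cdots F(u_1)$ is a development. So it is invariant under the moves, and it defines a homomorphism $F\colon\Sigma\to G$. If $[u]$ is a unit, then $F(u)=F(\epsilon(\beta u))$. Since $F$ is locally injective on $U$, this proves \eqref{crit}.

Now $F\colon\Sigma\to G$ is a local homeomorphism. Its image in each fiber is open, and so are the cosets of the image. Hence $F$ is onto when the fibers of $G$ are connected. Suppose that $F$ is injective on an open subset $V$ of a fiber. Then $F^{-1}(F(V))$ is the disjoint union of the right translates of $V$ by elements of $\ker F$. So $F$ is a covering on each fiber, and the last claim follows.
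\end{proof}

\section{Proof of the Theorem}\label{sec-proof}

We prove the four assertions in turn.

\subsection*{Step 1}
By Theorem~\ref{thm-base} and Lemma~\ref{lem-isint}, an isomorphism class of groupoids determines an integrable structure. By Propositions~\ref{pro-sigma} and~\ref{pro-lie}, every integrable structure arises in this way. It remains to show that $F\colon\Sigma\to G$ is twisted symplectic when $G$ is a source-simply connected topological twisted symplectic groupoid.

For a chart $C$ of $G$, the map $(u,c)\mapsto F(u)c$ is constant on the leaves of $U\times_MC$, by Lemma~\ref{lem-dev}. If $C$ is as in Definition~\ref{def-gpd}(2), then $U\times_M\epsilon$ and $\epsilon\times_MC$ are transversals through $(\epsilon,\epsilon)$. The holonomy between them is $F$. So $F$ is twisted symplectic at the units.

Now let $g_0\in\Sigma$, and choose charts $T$ at $g_0$ and $C$ at $F(g_0)$. Let $g',g''$ be close to $g_0$ and in the same fiber, and suppose that $F$ is twisted symplectic at $g'$. Choose a local $C^1$ section $s$ of $\beta\colon U\to M$ through $g''/g'$ such that $\alpha s$ is a local diffeomorphism. Then
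\[
s\times_MT=\{(s(\alpha g),g):g\in T\}
\]
is a transversal in $U\times_MT$, and $s\times_MC$ is one in $U\times_MC$. Their holonomies to $\epsilon\times_MT$ and $\epsilon\times_MC$ are the left translations by $[s]$ and by $F(s)$. These are intertwined by $F$, and the first sends $g'$ to $g''$.

Identify $s\times_MT$ with $T$ and $s\times_MC$ with $C$. In both cases the form $\Omega^{B,B'}$ becomes $\omega^{B_1,B'}$, where
\[
B_1=(\alpha s)^*B-s^*\Omega_U .
\]
By \eqref{rel}, $B_1$ is again a primitive. So $F\colon s\times_MT\to s\times_MC$ is twisted symplectic at $g'$. Composing with the two holonomies, we find that $F$ is twisted symplectic at $g''$. The fibers of $\Sigma$ are connected, so $F$ is twisted symplectic everywhere. This proves (1).

\subsection*{Step 2}
Assume only that $\pi$ is $C^1$ and that $\phi$ is continuous and closed. In a minimal dual pair with form $\omega$, write $\alpha^i=x^i\circ\alpha$ and $X^i=X_{\dd x^i}$.

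\emph{A minimal dual pair forces \eqref{jacobi}.} Expanding the identity $\iota_{X^i}\iota_{X^j}\iota_{X^k}\omega^{n+1}=0$ shows that the cyclic sum of
\[
\alpha^*\pi^{ij}\,\dd\alpha^k\wedge\omega^{n-1}
\]
is a fixed multiple of $\dd\alpha^i\wedge\dd\alpha^j\wedge\dd\alpha^k\wedge\omega^{n-2}$. We may apply $\dd$ by the Leibniz rule. The result expresses the cyclic sum of $X^k(\alpha^*\pi^{ij})$ by a universal algebraic formula in the values of $\omega$, $\dd\omega$ and $\dd\alpha^i,\dd\alpha^j,\dd\alpha^k$. Any such values at a point are attained by a smooth form and smooth functions. For smooth data, $\omega^{-1}$ is a $\dd\omega$-twisted Poisson tensor \cite{SW}, so the formula is the twisted Jacobi identity for three functions. Since $\dd\omega(X^i,X^j,X^k)=\phi(\pi^i,\pi^j,\pi^k)$, we obtain \eqref{jacobi}.

\emph{Equation \eqref{jacobi} gives a realization.} Let $x$ range over a relatively compact coordinate ball, and let $y\in\R^n$ be small. Solve $\dot\gamma_t=y_i\pi^i(\gamma_t)$ with $\gamma_0=x$, and set
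\begin{equation}\label{spray}
\beta=\gamma_0,\quad\alpha=\gamma_1,\quad
\omega=\int_0^1\bigl(\dd\gamma_t^i\wedge\dd y_i+\gamma_t^*\iota_{\dot\gamma_t}\phi\bigr)\,\dd t .
\end{equation}
The maps $\alpha,\beta$ are $C^1$ submersions. The form $\omega$ is continuous, pulls back to zero on $y=0$, and is non-degenerate for small $y$. It satisfies \eqref{rel} by the homotopy formula.

A tangent vector $v=(\delta x,\delta y)$ gives a variation $z(t)$ of $\gamma_t$, with $\dot z=\delta y_i\pi^i+y_iz^k\partial_k\pi^i$. Suppose that $b(t)$ solves
\[
\dot b_k=\delta y_k-c^{ij}_k\,y_ib_j,\qquad \pish b(0)=\delta x .
\]
By \eqref{jacobi}, $\pish b$ solves the same linear equation as $z$, so $z=\pish b$. For a second tangent vector $v'$ we then have
\[
\frac{\dd}{\dd t}\langle b,z'\rangle=\langle\delta y,z'\rangle-\langle\delta y',z\rangle+\phi(\dot\gamma,z',z).
\]
Integration yields
\[
\omega(v',v)=\langle b(1),\alpha_*v'\rangle-\langle b(0),\beta_*v'\rangle .
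\]
For small $y$, both $b(0)$ and $b(1)$ can be prescribed by a choice of $v$. The choices $(0,\xi)$ and $(\eta,0)$ give \eqref{XY}.

\emph{Lifts are unique.} In any minimal dual pair, put $\nu=\beta^*(\dd x^1\wedge\dots\wedge\dd x^n)$ and write $\Theta=\Theta_k\,\dd x^k$. Contracting $\omega^n$ with all the $X^i$ gives $\varrho\nu$, where $\varrho$ is nowhere zero. Contracting with all but $X^k$ gives $\pm\varrho\,\Theta_k\wedge\nu$. These contractions are polynomials in $\omega$, $\dd\alpha^i$ and $\alpha^*\pi^{ij}$, so they have continuous differentials.

In coordinates $(\beta,y)$, this means that $\varrho$ and $\varrho\Theta_k$ have continuous differentials in $y$. By continuity in $\beta$, the same holds on every single fiber. Thus $\varrho$ is $C^1$ on each fiber, and $\dd\Theta_k$ is continuous there.

Let $y_0(t),y_1(t)$ be lifts of the same path with $y_0(0)=y_1(0)$. Apply Stokes' theorem to $\Theta$ on the surface swept out by the segments $[y_0(\tau),y_1(\tau)]$, $0\le\tau\le t$. The integrals along the two lifts cancel. Since $\Theta$ is locally close to a constant coframe, we get
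\[
|y_1(t)-y_0(t)|\le\mathrm{const}\int_0^t|y_1(\tau)-y_0(\tau)|\,\dd\tau
\]
for small $t>0$, and likewise for $t<0$. By Gronwall's lemma $y_0=y_1$. This use of Stokes' theorem goes back to Hartman \cite{H}. Assertion (2) is proved.

We can now identify our notion of integrability with that of the Lie algebroid.

\begin{Pro}\label{pro-MC}
Let $\pi$ be $C^1$ and satisfy \eqref{jacobi}. Let $P$ be a $C^1$ manifold with a $C^1$ map $\alpha\colon P\to M$ and a continuous coframe $\Theta\colon TP\to\alpha^*T^*M$. Then $P$ is locally isomorphic to fibers of realizations if and only if $\Theta$ is a Maurer--Cartan form for $\tTsM$, that is,
\begin{equation}\label{MC}
\alpha_*=\pish\Theta,\qquad\dd\Theta_k=-\tfrac12c^{ij}_k\,\Theta_i\wedge\Theta_j .
\end{equation}
\end{Pro}

\begin{proof}
On a realization put $\iota^i=\iota_{X^i}$, and on $M$ put $e^i=\iota_{\pi^i}+\dd x^i\wedge{}$. For $C^1$ forms $\sigma$ on $M$, the map $\sigma\mapsto\alpha^*\sigma\wedge\exp(-\omega)$ intertwines $e^i$ with $\iota^i$, and $\dd-\phi\wedge{}$ with $\dd-\beta^*\phi\wedge{}$. Cartan's identities and \eqref{jacobi} give $[[\dd-\phi\wedge{},e^i],e^j]=c^{ij}_ke^k$; only first derivatives are involved. Since $\iota^i\beta^*\phi=0$, it follows that
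\[
[[\dd,\iota^i],\iota^j]=c^{ij}_k\,\iota^k
\]
on every contraction of $\omega^n$ with vectors $X^l$. Apply this to $\varrho\,\Theta_k\wedge\nu$. The derivatives of $\varrho$ cancel, leaving $-\dd\Theta_k(X^i,X^j)=c^{ij}_k$. This proves \eqref{MC} for fibers of realizations.

Conversely, let $P$ satisfy \eqref{MC}. Given $p\in P$, let $(P',\Theta')$ be the fiber of a realization through $\epsilon(\alpha p)$. By \eqref{XY}, the coranks of $\pi$ at $\alpha(w)$ and at $\beta(w)$ both equal $\dim(\ker\alpha_*\cap\ker\beta_*)$. So $\alpha$ has constant rank on $P'$, and is locally a submersion onto a $C^1$ submanifold $S$ with $TS=\operatorname{im}\pish$. Solutions of $\dot\gamma=a_i(t)\pi^i(\gamma)$ are unique, so $\alpha$ also maps $P$, near $p$, submersively to $S$.

On $P\times_SP'$, the form $\Theta-\Theta'$ maps onto $\ker\pish$. Choose a maximal independent set of its components. By \eqref{MC}, their differentials are continuous and lie in the ideal that they generate. Such a system of continuous $1$-forms has a $C^1$ integral manifold through each point \cite[Ch.~VI, Theorem~3.1]{H}. These integral manifolds are graphs of local isomorphisms.
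\end{proof}

For smooth tensors, the next statement is a case of a theorem of Debord \cite{D}.

\begin{Cor}\label{cor-dense}
A twisted Poisson structure whose tensor is $C^1$ and non-degenerate on a dense set is integrable.
\end{Cor}

\begin{proof}
Build $U$ from the realizations \eqref{spray}, with $y$ so small that the derivative of $y_i\pi^i$ has norm less than $\log2$. Then $|\dot\gamma_t-\dot\gamma_0|<|\dot\gamma_0|$ unless $\dot\gamma_0=0$. So $\alpha(x,y)=x$ forces $\pish_xy=0$. If $[u]$ is a unit, then (H) gives a continuous section $y(x)$ through $u$ with $\alpha(x,y(x))=x$. This section vanishes on a dense set, so $u$ lies in the zero section. Thus \eqref{crit} holds.
\end{proof}

\subsection*{Step 3}
Let $\pi$ be $C^r$ and $\phi$ be $C^{r-1}$, with $r\ge2$, and build $U$ from \eqref{spray}. Each $U^{(N)}$ is then a $C^r$ manifold on which $\alpha,\beta$ are $C^r$ and $\Omega$ is $C^{r-1}$. The plaques are obtained from flows of $C^{r-1}$ vector fields $Z$ tangent to $K$. These flows are $C^{r-1}$, and they preserve $\Omega$ because $\iota_Z\Omega=0$ and $\iota_Z\dd\Omega=0$.

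Take only $C^r$ transversals as charts of $\Sigma$. Then the changes of chart, the multiplication and the division are $C^{r-1}$. So is the inversion, by \eqref{inv}. The forms in the charts patch to a form that is multiplicative in the ordinary sense.

For $r=\infty$, Proposition~\ref{pro-MC} now shows that our integrability is the usual one. If $G$ is smooth, then $F$ is defined by smooth differential equations and is a diffeomorphism. This proves (3).

\subsection*{Step 4}
Let $M=\R^4/\Z^4\times I$, with $I=(0,2)$ and coordinates $(z,t)$. For a positive continuous function $b$ on $I$, put
\[
\sigma_t=t\,\dd z^1\wedge\dd z^2+b(t)\,\dd z^3\wedge\dd z^4 .
\]
Let $\pi$ be the bivector tangent to the tori that satisfies $\sigma_t(\bullet,\pish\xi)=\xi$ on them.

Suppose that $\pi$ has a realization $O\times D$ at $(0,t_0)$. By \eqref{XY}, $\alpha$ maps the fiber over $(0,t)$ submersively to the torus at level $t$, and $\omega=\alpha^*\sigma_t$ on that fiber. For a $2$-disc $\Delta\subset D$, write $\Delta_t=\{(0,t)\}\times\Delta$. Then
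\[
\int_{\Delta_t}\omega=t\int_{\Delta_t}\alpha^*(\dd z^1\wedge\dd z^2)+b(t)\int_{\Delta_t}\alpha^*(\dd z^3\wedge\dd z^4).
\]
By Stokes' theorem, all three integrals are $C^1$ in $t$. We can choose $\Delta$ so that the last one is non-zero at $t_0$. Hence $b$ is $C^1$ near $t_0$. The function $b(t)=1+|t-1|$ therefore gives the Lipschitz example.

Now let $b$ be $C^1$. Consider the groupoid $G$ with arrows $(z,y,t,p)\in\R^4/\Z^4\times\R^4\times I\times\R$, maps $\beta=(z,t)$ and $\alpha=(z+y,t)$, and product
\[
(z+y,y',t,p')\,(z,y,t,p)=\bigl(z,\,y+y',\,t,\,p+p'-\tfrac12\dot\sigma_t(y',y)\bigr).
\]
Let $\theta=\sigma_t(y,\dd z+\frac12\dd y)+p\,\dd t$ and $\omega=\dd\theta$. For smooth $b$, the sum of the forms $\theta$ on the two factors differs from the pull-back of $\theta$ under the product by $\frac12\dd(\sigma_t(y',y))$. So $(G,\omega)$ is then a symplectic groupoid, and it induces $\pi$.

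Equations \eqref{XY} and the right invariance of $\Theta$ at level $t$ involve only $b(t)$ and $\dot b(t)$. Hence they hold for every $b$ of class $C^1$. Thus $G$ is an integration with fibers $\R^5$, and $G\cong\Sigma$. The following lemma, with $b$ of class $C^r$ but not $C^{r+1}$, completes the proof of (4) and of the Theorem.

\begin{Lem}
Let $r\ge1$. If the topological groupoid $G$ can be made into a Lie groupoid of class $C^r$ over $M$, then $b$ is $C^{r+1}$.
\end{Lem}

\begin{proof}
In a $C^1$ Lie groupoid, $\alpha$ has constant rank on each fiber, as one sees by translating with local bisections. Here the rank is $4$, since the orbits are the tori. So the isotropy groups at the points $(0,t)$ form a $C^r$ family of one-dimensional Lie groups. Their identity components are the lines $\{y=0\}$.

Take local $C^r$ sections of this family through the components $y=e_1,\dots,e_4$. The commutators of the first two and of the last two are the sections $p=1$ and $p=\dot b(t)$, up to a common sign. So these two sections are $C^r$. Dividing by the first, we get a $C^r$ family of circle groups. Trivialize it locally as a circle bundle with fiber $\R/\Z$. Translation by the second section is then a $C^r$ family of diffeomorphisms $f_t$, with rotation number $\lambda(t)\equiv\pm\dot b(t)$ modulo $\Z$. Each $f_t$ preserves the Haar probability measure, whose density $\varrho_t(x)$ is positive and jointly $C^{r-1}$.

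We use the classical computation of the derivative of a rotation number (cf.\ \cite{He}). Fix $t_0$ and conjugate by $x\mapsto\int_0^x\varrho_{t_0}$. A lift of $f_t$ becomes
\[
x\mapsto x+\lambda(t_0)+(t-t_0)v(x)+o(t-t_0),
\]
uniformly in $x$, with $v$ continuous. The rotation number is the mean displacement with respect to the invariant measure, and this measure tends to Lebesgue measure as $t\to t_0$. Hence $\dot\lambda(t_0)=\int v\,\dd x$. In the original coordinate this reads
\[
\dot\lambda(t)=\int_0^1\partial_tf_t(x)\,\varrho_t(f_t(x))\,\varrho_t(x)\,\dd x .
\]
The right-hand side is $C^{r-1}$. So $\dot b$ is $C^r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} Y.~Ait Mohamed and M.~Mayrand, ``Integration and quantization of 1-shifted coisotropics,'' arXiv:2610.10151.
\bibitem{AS} I.~Androulidakis and G.~Skandalis, ``The holonomy groupoid of a singular foliation,'' \emph{J. Reine Angew. Math.} \textbf{626} (2009), 1--37.
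\bibitem{AC} C.~Arias Abad and M.~Crainic, ``The Weil algebra and the Van Est isomorphism,'' arXiv:0901.0322.
\bibitem{BC} H.~Bursztyn and A.~Cabrera, ``Multiplicative forms at the infinitesimal level,'' arXiv:1001.0534.
\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, ``Integration of twisted Dirac brackets,'' \emph{Duke Math. J.} \textbf{123} (2004), 549--607.
\bibitem{CMS} A.~Cabrera, I.~M\u arcu\c t and M.~A.~Salazar, ``Local formulas for multiplicative forms,'' arXiv:1809.01546.
\bibitem{CV} F.~Cardin and C.~Viterbo, ``Commuting Hamiltonians and Hamilton--Jacobi multi-time equations,'' \emph{Duke Math. J.} \textbf{144} (2008), 235--284.
\bibitem{CG} R.~Cardona and F.~Gironella, ``$C^0$-Poisson geometry, coisotropic submanifolds, and clean intersection points,'' arXiv:2602.20388.
\bibitem{CaFe} A.~S.~Cattaneo and G.~Felder, ``Poisson sigma models and symplectic groupoids,'' \emph{Progr. Math.} \textbf{198} (2001), 61--93.
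\bibitem{CX} A.~S.~Cattaneo and P.~Xu, ``Integration of twisted Poisson structures,'' \emph{J. Geom. Phys.} \textbf{49} (2004), 187--196.
\bibitem{CF} M.~Crainic and R.~L.~Fernandes, ``Integrability of Lie brackets,'' \emph{Ann. of Math.} \textbf{157} (2003), 575--620.
\bibitem{D} C.~Debord, ``Holonomy groupoids of singular foliations,'' \emph{J. Differential Geom.} \textbf{58} (2001), 467--500.
\bibitem{FMi} R.~L.~Fernandes and D.~Michiels, ``Associativity and integrability,'' \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 5057--5110.
\bibitem{FM} P.~Frejlich and I.~M\u arcu\c t, ``On dual pairs in Dirac geometry,'' \emph{Math. Z.} \textbf{289} (2018), 171--200.
\bibitem{GLS} V.~Guillemin, E.~Lerman and S.~Sternberg, \emph{Symplectic Fibrations and Multiplicity Diagrams}, Cambridge University Press, 1996.
\bibitem{H} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
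\bibitem{He} M.~R.~Herman, ``Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations,'' \emph{Publ. Math. IH\'ES} \textbf{49} (1979), 5--233.
\bibitem{LM} F.~Lalonde and D.~McDuff, ``The geometry of symplectic energy,'' \emph{Ann. of Math.} \textbf{141} (1995), 349--371.
\bibitem{SS} P.~\v Severa and M.~\v Sira\v n, ``Integration of differential graded manifolds,'' arXiv:1506.04898.
\bibitem{SW} P.~\v Severa and A.~Weinstein, ``Poisson geometry with a 3-form background,'' \emph{Prog. Theor. Phys. Suppl.} \textbf{144} (2001), 145--154.
\bibitem{TZ} H.-H.~Tseng and C.~Zhu, ``Integrating Poisson manifolds via stacks,'' arXiv:math/0411370.
\bibitem{W} A.~Weinstein, ``The local structure of Poisson manifolds,'' \emph{J. Differential Geom.} \textbf{18} (1983), 523--557.
\end{thebibliography}

\end{document}
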